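\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\mlr}{\mathsf{MLR}}
\newcommand{\klr}{\mathsf{KLR}}
\newcommand{\aeklr}{\mathsf{aeKLR}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Semi-measures and van Lambalgen's theorem]{Semi-measures and van Lambalgen's Theorem for Kolmogorov--Loveland Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

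\begin{document}

\begin{abstract}
By van Lambalgen's theorem, if $X$ is Martin-L\"of random and $Y$ is Martin-L\"of random relative to $X$, then $X\oplus Y$ is Martin-L\"of random. We show that the corresponding statement for Kolmogorov--Loveland (KL) randomness is false, and that it has a counterexample for every KL-random $X$. We also find a version that is true. A sequence $X$ is one half of some KL-random sequence if and only if no probabilistic non-monotonic strategy succeeds on it with positive probability, and in that case $X\oplus Y$ is KL-random for every $Y$ that is Martin-L\"of random relative to $X$. It follows that even probabilistic non-monotonic strategies do not characterize Martin-L\"of randomness, which strengthens the recent separation theorem of Liu and Meng. Finally, we determine exactly by how much infinitely many initial segments of a KL-random sequence can be compressed.
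\end{abstract}

\maketitle

\section{Introduction}

Consider a gambler who uncovers the bits of an infinite binary sequence in an order of her own choosing, and who may bet on each bit before she sees it. The sequence is \emph{Kolmogorov--Loveland random}, or \emph{KL-random}, if no computable gambler of this kind makes unbounded gains \cite{MSU98}. This paper is concerned with the following question.
\begin{itemize}
\item[($\mathcal{Q}$)] When does interleaving two KL-random sequences give a KL-random sequence?
\end{itemize}
For Martin-L\"of randomness the answer is van Lambalgen's theorem \cite{vL90}: $X\oplus Y$ is random if and only if $X$ is random and $Y$ is random relative to $X$. For KL-randomness, Merkle, Miller, Nies, Reimann and Stephan \cite{MMNRS06} proved a weaker, symmetric statement: $X\oplus Y$ is KL-random if and only if \emph{each} half is KL-random relative to the other. Their result leaves the following open.

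\begin{Question}\label{q:vl}
If $X$ is KL-random and $Y$ is KL-random relative to $X$, must $X\oplus Y$ be KL-random?
\end{Question}

By the symmetric statement, the issue is whether an oracle that looks random to $X$ can help a gambler to beat $X$. When that oracle is drawn by tossing a coin, we are dealing with a probabilistic gambler, and this leads to a second question.
\begin{itemize}
\item[($\mathcal{Q}'$)] Can a probabilistic gambler beat every sequence that is not Martin-L\"of random?
\end{itemize}

For gamblers who read from left to right, both kinds of question have been studied. Bauwens \cite{Bau20} refuted the analogue of Question~\ref{q:vl} for computable randomness, and Bienvenu, Delle Rose and Steifer \cite{BDS22} showed that probabilistic gamblers are strictly stronger than deterministic ones. In the non-monotonic case there was an obstacle: a negative answer to either question separates KL-randomness from Martin-L\"of randomness, at least relative to some oracle. After partial results by Kastermans and Lempp \cite{KL10} and by Petrovi\'c \cite{Pet24}, the two notions were recently separated by Liu and Meng \cite{LM26}. Kjos-Hanssen \cite{Kjo26} has since shown that KL-randomness of a real depends on the base, and has studied lowness for the notion.

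We answer Question~\ref{q:vl} and ($\mathcal{Q}'$) in the negative. For \emph{every} $X$, however random, there is a $Y$ that is KL-random relative to $X$ and for which $X\oplus Y$ is not KL-random. On the other hand, if $Y$ is Martin-L\"of random relative to $X$, then the answer to ($\mathcal{Q}$) does not depend on $Y$: the sequence $X\oplus Y$ is KL-random exactly when $X$ resists all probabilistic gamblers. This in turn holds exactly when $X$ is a half of some KL-random sequence, and such an $X$ need not be Martin-L\"of random.

We borrow some language from the analysis of partial Turing functionals by Bienvenu, H\"olzl, Porter and Shafer \cite{BHPS17}, which builds on work of Levin and V'yugin \cite{LV77}. They treat the semi-measure induced by a functional as a flow that loses mass from one level to the next, and they trim it to the mass that is never lost. Two of our arguments have parallels with this picture. A probabilistic gambler gives a flow in which the lost mass is the probability of getting stuck. The total loss is at most $1$, so by joining the flow at a random place we can make the risk as small as we like. In the counterexample, we consider the mass of gamblers who read larger and larger sets of positions. Like the trimmed mass of a semi-measure, its limiting value is an infimum of left-c.e.\ reals. A rational just below this value tells us when nearly all gamblers who will ever read a suitable set have done so.

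Section~2 collects what we need about betting strategies and semi-measures. In Section~3 we treat Martin-L\"of random oracles and prove the positive result. In Section~4 we construct the counterexample to Question~\ref{q:vl}. In Section~5 we combine the two to answer ($\mathcal{Q}'$) and to determine how compressible a KL-random sequence can be, and we state the one case that we leave open.

For background on computability and randomness we refer to \cite{DH10}. We write $\cs$ for Cantor space, $\str$ for the set of binary strings, $\varepsilon$ for the empty string, $\lambda$ for the uniform measure, and $K$ for prefix-free complexity. The sequence $X\oplus Y$ has $X$ in its even positions and $Y$ in its odd positions. For $J\subseteq\omega$, $X\uh J$ is the restriction of $X$ to $J$. We regard it as an element of $\cs$ when $J$ is infinite, and we identify $n$ with $\{0,\dots,n-1\}$. A \emph{subcube} is a set of the form $\{X:X\uh J=x\}$ with $J$ finite, and the positions outside $J$ are its \emph{free} positions. For a finite set $B$ and $T\subseteq 2^B$, we put $\llb T\rrb=\{X:X\uh B\in T\}$, and we also write $\lambda$ for the uniform measure on $2^B$. The class of sequences that are Martin-L\"of random relative to $A$ is $\mlr^A$.

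\section{Preliminaries}

\subsection{Non-monotonic betting strategies}

\begin{Definition}
{\ }
\begin{itemize}
\item[(i)] A \emph{strategy} plays against $X\in\cs$ in steps, starting with capital $1$. At each step it either idles or chooses a position $n$ that it has not yet read, together with a rational \emph{stake} $v\in[-1,1]$. In the latter case it reads $X(n)$, and its capital is multiplied by $1+v$ if $X(n)=1$ and by $1-v$ if $X(n)=0$. Each move is a function of the number of the step and the bits read so far.
\item[(ii)] Let $d_s(X)$ be the capital after $s$ steps. The strategy \emph{succeeds} on $X$ if $\sup_s d_s(X)=\infty$.
\item[(iii)] $X$ is \emph{KL-random relative to $A$}, written $X\in\klr^A$, if no $A$-computable strategy succeeds on $X$. We omit $A$ when it is computable.
\end{itemize}
\end{Definition}

A strategy can idle while it waits for a computation to halt, so this definition covers partial computable strategies. An \emph{oracle strategy} is a single algorithm $S$ that gives a strategy $S^Z$ for each oracle $Z$. By inserting idle steps, we always arrange that during its first $s$ steps $S^Z$ consults only $Z\uh s$ and reads only positions below $s$. There is an effective list $(S_i)_{i\geq1}$ of oracle strategies such that, for each $A$, every $A$-computable strategy agrees with some $S_i^A$ up to idle steps.

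The \emph{view} of a strategy after $s$ steps against $X$ is the subcube of all sequences that agree with $X$ on the positions read so far. All members of this subcube produce the same first $s$ steps. Hence the views after $s$ steps form a finite partition of $\cs$. To \emph{cancel} a bet is to replace its stake by $0$. The following facts are standard.

\begin{Lemma}\label{lem:basic}
{\ }
\begin{itemize}
\item[(i)] For every strategy and every $a>0$, $\lambda(\{X:\exists s\ d_s(X)\geq a\})\leq 1/a$. Hence $\mlr^A\subseteq\klr^A$.
\item[(ii)] If the bets on a set of $N$ positions are cancelled, the new capital is always at least $2^{-N}$ times the old one.
\item[(iii)] $\klr^A$ is invariant under $A$-computable permutations of the positions.
\item[(iv)] If $(\mathcal C_n)_{n\in\omega}$ is an $A$-computable sequence of clopen sets with $\lambda(\mathcal C_n)\leq2^{-n}$, then each $X\in\klr^A$ lies in only finitely many $\mathcal C_n$.
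\end{itemize}
\end{Lemma}

Here (i) is the maximal inequality for martingales, (ii) holds because a bet at most doubles the capital, and (iii) is immediate. For (iv), the map $\sigma\mapsto\sum_n\lambda(\mathcal C_n\mid\sigma)$ is an $A$-computable martingale that is unbounded along every sequence lying in infinitely many $\mathcal C_n$. It can be replaced by a rational-valued one in the usual way \cite{DH10}.

We need two results from \cite{MMNRS06} relative to an oracle, so we recall their short proofs.

\begin{Theorem}[Merkle, Miller, Nies, Reimann, Stephan]\label{thm:split}
{\ }
\begin{itemize}
\item[(i)] $X\oplus Y\in\klr^A$ if and only if $X\in\klr^{A\oplus Y}$ and $Y\in\klr^{A\oplus X}$.
\item[(ii)] If $X\oplus Y\in\klr^A$, then $X\in\mlr^A$ or $Y\in\mlr^A$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) The capital of a strategy against $X\oplus Y$ is the product of the contribution of its bets on $X$ and that of its bets on $Y$. Each factor is the capital of a strategy against one half that uses the other half as an oracle. Conversely, oracle queries to one half can be simulated by bets with stake $0$.

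(ii) Suppose that $X$ and $Y$ enter the $n$th level of the universal Martin-L\"of test relative to $A$ at stages $f(n)$ and $g(n)$, for every $n$. By symmetry assume that $f(n)\leq g(n)$ infinitely often. Let $\mathcal C_n$ be the part of the $n$th level enumerated by stage $g(n)$. By Lemma~\ref{lem:basic}(iv), $X\notin\klr^{A\oplus Y}$, and (i) applies.
\end{proof}

The next definition is the non-monotonic version of one in \cite{BDS22}.

\begin{Definition}
A sequence $X$ is \emph{almost everywhere KL-random}, written $X\in\aeklr$, if for every oracle strategy $S$ the set $\{Z:S^Z\text{ succeeds on }X\}$ is null. Equivalently, $X\in\klr^Z$ for almost every $Z$.
\end{Definition}

Clearly $\aeklr\subseteq\klr$, and van Lambalgen's theorem gives $\mlr\subseteq\aeklr$.

\subsection{Semi-measures as flows}

A \emph{semi-measure} is a map $\rho:\str\to[0,1]$ with $\rho(\varepsilon)=1$ and $\rho(\sigma)\geq\rho(\sigma0)+\rho(\sigma1)$. A Turing functional $\Phi$ induces the semi-measure $\rho(\sigma)=\lambda(\{Z:\Phi^Z\succeq\sigma\})$. The flow that reaches level $j$ is
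\[
w_j=\sum_{|\sigma|=j}\rho(\sigma)=\lambda(\{Z:|\Phi^Z|\geq j\}).
\]
The trimmed measure $\overline\rho$ of \cite[Section~6]{BHPS17} has total mass $\overline\rho(\varepsilon)=\inf_jw_j$, which is the measure of the domain of $\Phi$. This mass can be $0$ even when the domain contains a Martin-L\"of random sequence: the proof of \cite[Theorem~4.1]{BHPS17} uses a functional whose domain consists of Chaitin's $\Omega$ alone. Even so, such a flow loses little compared with what it carries.

\begin{Lemma}\label{lem:flow}
Let $\Phi$ be a Turing functional relative to $X$ whose domain contains a member of $\mlr^X$. Then
\[
\sum_j(w_j-w_{j+1})\leq1\qquad\text{and}\qquad\sum_jw_j=\infty.
\]
\end{Lemma}

\begin{proof}
The first sum equals $1-\overline\rho(\varepsilon)$. If the second were finite, the sets $\{Z:|\Phi^Z|\geq j\}$ would form a Solovay test relative to $X$ covering the domain of $\Phi$.
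\end{proof}

\section{Van Lambalgen's theorem for Martin-L\"of random oracles}

The goal of this section is the following answer to ($\mathcal Q$) in the case $Y\in\mlr^X$.

\begin{Theorem}\label{thm:positive}
For $X\in\cs$ the following are equivalent.
\begin{enumerate}
\item $X\oplus Y\in\klr$ for some $Y$.
\item $X\oplus Y\in\klr$ for every $Y\in\mlr^X$.
\item $X\in\aeklr$.
\item $X\oplus Y\in\aeklr$ for every $Y\in\mlr^X$.
\end{enumerate}
\end{Theorem}

The main step turns success with a single random oracle into success with probability close to $1$, uniformly in the error. An \emph{$N$-round} is a procedure that makes bets, may toss fair coins, and may halt, and that can be started whenever all positions read so far are below $N$. It begins by reading the remaining positions below $N$ with stake $0$. Its later moves depend only on the bits it reads, including $X\uh N$, and on its coins.

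\begin{Lemma}\label{lem:amplify}
Suppose that $X\notin\klr^Y$ for some $Y\in\mlr^X$. Then there is an $N$-round, computable uniformly in $N$, that halts against $X$ with probability at least $1-2^{-N-1}$, and that has at least doubled its capital whenever it halts.
\end{Lemma}

The round waits for a possibly divergent computation at a randomly chosen moment. This is in the spirit of the fireworks arguments of Kurtz \cite{Kur81} and of Rumyantsev and Shen \cite{RS14}.

\begin{proof}
Let $S$ be an oracle strategy such that $S^Y$ succeeds on $X$, and let $d^Z_s(X)$ be the capital of $S^Z$. Fix $N$. Define the \emph{checkpoints} of an oracle $Z$ by $s_0=N$ and
\[
s_{j+1}=\text{the least $s>s_j$ such that }d^Z_s(X)\geq2^{s_j+1},
\]
for as long as these numbers exist. Whether $s$ is a checkpoint of $Z$ can be decided from $Z\uh s$ and $X\uh s$. Let $W$ be the set of all strings $Z\uh s$ such that $s$ is a checkpoint of $Z$. For $\sigma\in W$, put
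\[
\ell(\sigma)=\lambda(\{Z\succeq\sigma:|\sigma|\text{ is the last checkpoint of }Z\}).
\]

Consider the functional, relative to $X$, that on input $Z$ outputs one $0$ for each checkpoint after $s_0$. Its domain contains $Y$, and $w_j$ is the probability that $s_j$ exists. Lemma~\ref{lem:flow} therefore gives
\begin{equation}\label{eq:flow}
\sum_{\sigma\in W}\ell(\sigma)=\sum_j(w_j-w_{j+1})\leq1,
\qquad
\sum_{\sigma\in W}2^{-|\sigma|}=\sum_jw_j=\infty.
\end{equation}

The round has two phases.
\begin{itemize}
\item \emph{Searching.} For $s=N,N+1,\dots$, read all unread positions below $s$ with stake $0$. Toss $N+1$ coins, and toss $s$ more to obtain a string $\sigma$ of length $s$. If the first $N+1$ coins all show $0$ and $\sigma\in W$, \emph{select} $\sigma$ and end the search.
\item \emph{Following.} Let $\sigma$ be selected, with $|\sigma|=s$. Extend $\sigma$ by fresh coin tosses to an oracle $Z$, and simulate $S^Z$ against $X$. When it bets on a position below $s$, give it the known value of that bit. When it bets on any other position, make the same bet. Halt when the simulation reaches the next checkpoint of $Z$ after $s$.
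\end{itemize}
No position $\geq s$ has been read when $\sigma$ is selected, so these bets are legal. If the round halts, the capital of $S^Z$ is at least $2^{s+1}$. By Lemma~\ref{lem:basic}(ii), the round has then multiplied its own capital by at least $2$.

Let $v_s=2^{-s}|W\cap2^s|$. The probability that no string is ever selected is $\prod_{s\geq N}(1-2^{-N-1}v_s)$. This is $0$, because $\sum_sv_s=\infty$ by \eqref{eq:flow}. A given $\sigma\in W$ is selected with probability at most $2^{-N-1}2^{-|\sigma|}$. Once it is selected, the round fails to halt with probability $2^{|\sigma|}\ell(\sigma)$. So the total probability of not halting is at most
\[
2^{-N-1}\sum_{\sigma\in W}\ell(\sigma)\leq2^{-N-1}.\qedhere
\]
\end{proof}

Since the error bound is known in advance, a weak source of randomness is enough to run these rounds.

\begin{Lemma}\label{lem:transfer}
If $X\notin\klr^Y$ for some $Y\in\mlr^X$, then $X\notin\klr^Z$ for every $Z\in\klr^X$.
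\end{Lemma}

\begin{proof}
Split the oracle computably into infinitely many infinite columns, and let the $N$-round of Lemma~\ref{lem:amplify} take its coins from the $N$th column. The set of oracles with which this round halts against $X$ is effectively open relative to $X$, uniformly in $N$, and has measure at least $1-2^{-N-1}$. Using $X$, enumerate it until a clopen subset of measure at least $1-2^{-N}$ has appeared. Let $\mathcal C_N$ be the complement of that subset.

Let $Z\in\klr^X$. By Lemma~\ref{lem:basic}(iv) there is an $N_0$ such that $Z\notin\mathcal C_N$ for all $N\geq N_0$. Consider the following $Z$-computable strategy. Run the $N_0$-round. Whenever the $N_j$-round halts, choose $N_{j+1}>N_j$ above all positions read so far and run the $N_{j+1}$-round. Against $X$, every round halts and at least doubles the capital. Hence $X\notin\klr^Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
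We use Theorem~\ref{thm:split}(i) throughout.

(1)$\Rightarrow$(2): Let $X\oplus Z\in\klr$, so that $Z\in\klr^X$ and $X\in\klr^Z$. If $Y\in\mlr^X$, then $X\in\klr^Y$ by Lemma~\ref{lem:transfer}. Since also $Y\in\klr^X$, we get $X\oplus Y\in\klr$.

(2)$\Rightarrow$(3): We have $X\in\klr^Y$ for all $Y\in\mlr^X$, and $\mlr^X$ has measure $1$.

(3)$\Rightarrow$(1): Almost every $Y$ satisfies both $X\in\klr^Y$ and $Y\in\klr^X$.

(2)$\Rightarrow$(4): Let $Y\in\mlr^X$ and choose $Z\in\mlr^{X\oplus Y}$. By van Lambalgen's theorem relative to $X$, we have $Y\oplus Z\in\mlr^X$. So $X\oplus(Y\oplus Z)$ is KL-random, and hence so is its computable permutation $(X\oplus Y)\oplus Z$. Now apply (1)$\Rightarrow$(3) to $X\oplus Y$.

(4)$\Rightarrow$(1): This holds because $\aeklr\subseteq\klr$.
\end{proof}

In particular, deleting any infinite computable set of bits from a KL-random sequence, however sparse the set, leaves a sequence that resists probabilistic gamblers.

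\begin{Corollary}\label{cor:delete}
If $X\in\klr$ and $J$ is computable, infinite and co-infinite, then $X\uh J\in\aeklr$.
\end{Corollary}

\begin{proof}
The sequence $(X\uh J)\oplus(X\uh(\omega\setminus J))$ is a computable permutation of $X$.
\end{proof}

\section{Van Lambalgen's theorem for KL-random oracles}

We now show that the hypothesis $Y\in\mlr^X$ in Theorem~\ref{thm:positive} can never be weakened to $Y\in\klr^X$.

\begin{Theorem}\label{thm:negative}
For every $A\in\cs$ there is a $Y=Y_0\oplus Y_1$ such that
\begin{itemize}
\item[(i)] $Y\in\klr^A$,
\item[(ii)] $A\notin\klr^Y$, and hence $A\oplus Y\notin\klr$, and
\item[(iii)] $Y_0\notin\mlr^A$.
\end{itemize}
\end{Theorem}

Taking $A$ to be KL-random answers Question~\ref{q:vl}.

As in \cite{LM26}, the sequence $Y$ is drawn from a measure obtained by imposing constraints with short descriptions on disjoint finite blocks. Liu and Meng use parity equations and bound the stakes on the bits that these equations force. We choose the blocks so that, almost surely, each strategy either reads almost all of them too early to profit, or leaves a large part of almost all of them unread. The idea of placing a test on positions that have already been read appears in \cite{KL10} and \cite{Pet24}. Our blocks can be taken as large as we please, and their sizes will encode $A$. The proof does not rely on the results of these papers.

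For the rest of this section we fix $A$ and write $S_i$ for $S_i^A$.

\subsection{Choosing the blocks}

Let $\Pb$ be the probability measure on pairs $x=(i,Y)$ under which $i\geq1$ has probability $2^{-i}$ and $Y$ is uniform and independent of $i$. Let $R_t(x)$ be the set of positions that $S_i$ reads in its first $t$ steps against $Y$, and let $R(x)=\bigcup_tR_t(x)$. For a finite set $B$ put
\[
E(B,t)=\{x:B\subseteq R_t(x)\},\qquad E(B)=\{x:B\subseteq R(x)\}.
\]
The point of the next lemma is that the set $G$ does not depend on the error $\epsilon$.

\begin{Lemma}\label{lem:blocks}
There is a measurable set $G$ with the following property. For every $\epsilon>0$ there are a constant $c$ and an $A$-computable map that sends each $n\geq1$ to a set $B$ of even numbers $\geq n$ and a number $t>\max B$, such that $2n\leq|B|\leq cn$ and
\begin{itemize}
\item[(i)] $\Pb(G\setminus E(B,t))\leq\epsilon$,
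\item[(ii)] $\Pb(\{x\notin G:|B\setminus R(x)|<n\})\leq\epsilon$.
\end{itemize}
\end{Lemma}

\begin{proof}
All sets of positions in this proof are finite sets of even numbers. Let
\[
p_N=\sup_{|B|\geq N}\Pb(E(B)),\qquad p=\inf_Np_N.
\]
Deleting elements of $B$ can only enlarge $E(B)$. So there are sets $D_k$ with $|D_k|\geq k$, $\min D_k\geq k$ and $\Pb(E(D_k))\to p$. The unit ball of $L^2(\Pb)$ is weakly sequentially compact. Passing to a subsequence, we may thus assume that $\one_{E(D_k)}$ converges weakly to a function $\theta$ with values in $[0,1]$. Define
\[
G=\{x:\theta(x)=1\}.
\]
Then $\Pb(G\setminus E(D_k))\to\int_G(1-\theta)\,d\Pb=0$. Using this on $G$, and using weak convergence $r$ times on the complement of $G$, we obtain
\begin{equation}\label{eq:iterated}
\lim_{k_1\to\infty}\cdots\lim_{k_r\to\infty}
\Pb\Bigl(G\sd\bigcap_{l=1}^rE(D_{k_l})\Bigr)=\int_{\{\theta<1\}}\theta^r\,d\Pb.
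\end{equation}
The right-hand side tends to $0$ as $r\to\infty$.

Given $\epsilon$, fix the following finite data:
\begin{itemize}
\item a rational $\eta$ with $0<\eta\leq\epsilon/7$;
\item an $r\geq1$ for which \eqref{eq:iterated} is less than $\eta$, and the number $\delta=\eta/r$;
\item an $N\geq1$ with $p_N<p+\delta$;
\item a rational $q$ with $p-\delta<q<p$;
\item a finite union $C$ of sets $\{i\}\times\mathcal C$, with $\mathcal C$ clopen, such that $\Pb(C\sd G)<\eta$.
\end{itemize}
On input $n$, search for sets $H_1,\dots,H_r$, each consisting of at least $2nN$ numbers $\geq n$, and for a number $t$ above all their elements, such that
\[
\Pb(E(H_l,t))>q\quad(1\leq l\leq r)
\qquad\text{and}\qquad
\Pb(C\sd F)<2\eta,\quad\text{where }F=\bigcap_{l=1}^rE(H_l,t).
\]
These probabilities are uniformly $A$-computable reals, so the conditions are $A$-c.e. The search halts: by \eqref{eq:iterated}, the conditions hold for suitable sets $H_l=D_{k_l}$ and all large $t$.

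Let $B_l$ consist of the first $2nN$ elements of $H_l$, and output $B=\bigcup_lB_l$ and $t$. The bounds on $|B|$ hold with $c=2rN$. Since $F\subseteq E(B,t)$ and $\Pb(G\sd F)<3\eta$, we have (i).

For (ii), let
\[
L_l=\{x\notin E(H_l,t):|B_l\setminus R(x)|<n\}.
\]
Partition $B_l$ into $2n$ pieces of size $N$. If $x\in E(H_l,t)$, then $R(x)$ contains every piece. If $x\in L_l$, then $R(x)$ contains at least half of the pieces. Each piece is contained in $R(x)$ with probability at most $p_N$. Averaging over the pieces gives
\[
q+\tfrac12\Pb(L_l)\leq p_N<p+\delta,
\]
so $\Pb(L_l)<4\delta$. The event in (ii) is contained in $(F\setminus G)\cup\bigcup_lL_l$. Its probability is therefore less than $3\eta+4r\delta=7\eta\leq\epsilon$.
\end{proof}

\subsection{Choosing the constraints}

We need small subsets of $2^B$ that cannot be noticed while many positions of $B$ remain unread. Petrovi\'c \cite{Pet24} uses congruences on the number of ones for this purpose. We use random sets. For non-empty $T\subseteq2^B$, let $\nu_T$ be the uniform probability measure on $T$.

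\begin{Lemma}\label{lem:code}
The following holds for all sufficiently large $m$. Let $2m\leq|B|\leq m^2$, and let at most $m$ functions $g:2^B\to[0,1]$ be given. Then there is a $T\subseteq2^B$ such that
\begin{itemize}
\item[(i)] $2^{-m-1}\leq\lambda(T)\leq2^{1-m}$;
\item[(ii)] $|\nu_T(Q)-\lambda(Q)|\leq\lambda(Q)/m$ for every subcube $Q$ of $2^B$ with at least $2m$ free positions;
\item[(iii)] $|\int g\,d\nu_T-\int g\,d\lambda|\leq1/m$ for each of the given functions.
\end{itemize}
If the functions are rational-valued, such a $T$ can be found by exhaustive search.
\end{Lemma}

\begin{proof}
Put each point of $2^B$ into $T$ independently with probability $2^{-m}$. Let $\gamma=1/(4m)$ and $a=2^{|B|-m}\geq2^m$.

For $Q$ as in (ii), the mean of $|T\cap Q|$ is $a\lambda(Q)\geq2^m$. By the Chernoff bound, $|T\cap Q|$ differs from its mean by more than $\gamma a\lambda(Q)$ with probability at most $2\exp(-\gamma^22^m/3)$. There are at most $3^{m^2}$ subcubes.

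For each given $g$, the sum $\sum_{y\in T}g(y)$ has mean $a\int g\,d\lambda$ and variance at most $a$. By Chebyshev's inequality, it differs from its mean by more than $\gamma a$ with probability at most $\gamma^{-2}2^{-m}$.

For large $m$ these probabilities add up to less than $1$, so some $T$ has none of these deviations. The case $Q=2^B$ gives $(1-\gamma)a\leq|T|\leq(1+\gamma)a$, and hence (i). Dividing the other estimates by $|T|$ gives (ii) and (iii), since $2\gamma/(1-\gamma)\leq1/m$.
\end{proof}

\subsection{Construction of the measure}\label{subsec:construction}

Let $m(u)=2^{2^u}$, so that $m(u+1)=m(u)^2$. Fix a universal oracle machine. Let $\mathcal P_u$ be the set of pairs $(B,T)$, with $T\subseteq2^B$, such that
\begin{equation}\label{eq:size}
|B|\leq m(u)^2,\qquad\lambda(T)\leq2^{1-m(u)},
\end{equation}
and such that the machine outputs $(B,T)$ on some input of length at most $2u$ when its oracle is $A$ with the first $u$ bits replaced by zeros. These sets have two properties.
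\begin{itemize}
\item[(P1)] $|\mathcal P_u|<2^{2u+1}$, and $\mathcal P_u$ can be enumerated uniformly from $u$ and the bits $A(n)$ with $n\geq u$.
\item[(P2)] If an $A$-computable map assigns to each large $u$ a pair satisfying \eqref{eq:size}, then this pair belongs to $\mathcal P_u$ for all large $u$.
\end{itemize}
For (P2), note that an input consisting of a fixed program followed by $A\uh u$ lets the machine recover both $u$ and $A$.

At stage $j\geq1$ we define numbers $u_j$, $m_j=m(u_j)$ and $t_j$, a block $B_j\subseteq[t_{j-1},t_j)$, and a set $T_j\subseteq2^{B_j}$. We start with $u_0=t_0=0$. Let $\mu_j$ be $\lambda$ conditioned on $\bigcap_{l\leq j}\llb T_l\rrb$, and let $\kappa_j=\prod_{l\leq j}\lambda(T_l)^{-1}$. Thus $\mu_0=\lambda$, $\kappa_0=1$ and $\mu_j\leq\kappa_j\lambda$.

\medskip
\noindent\emph{Stage $j$.} Apply Lemma~\ref{lem:blocks} with $\epsilon=4^{-j}/\kappa_{j-1}$. We first describe $B_j$, $t_j$ and $T_j$ as functions of a large number $u$, and then choose $u$.

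Let $m=m(u)$, and let $(B_j,t_j)$ be the pair that the lemma assigns to $n=2m$. For large $u$ we have
\[
4m\leq|B_j|\leq m^2\qquad\text{and}\qquad\min B_j\geq t_{j-1}.
\]
For $1\leq i\leq k\leq j$, we define the following.
\begin{itemize}
\item $\mathcal F^i_j$ is the set of all $Y$ against which $S_i$ reads the whole of $B_j$ within $t_j$ steps.
\item $M^{i,k}_s(Y)$ is the capital of $S_i$ after $s$ steps, when the bets on $B_1\cup\dots\cup B_{k-1}$ are cancelled, and all further bets are cancelled once this capital is at least $k$. Note that $M^{i,k}_s\leq2k$.
\item $f^{i,k}_j=\one_{\mathcal F^i_k\cap\dots\cap\mathcal F^i_j}\cdot M^{i,k}_{t_j}$.
\end{itemize}
The functions $\one_{\mathcal F^i_j}$ and $f^{i,k}_j/(2k)$ take rational values in $[0,1]$ and depend only on $Y\uh t_j$. For large $u$ there are at most $m$ of them. Average each one, with respect to $\mu_{j-1}$, over the positions outside $B_j$. Let $T_j$ be the first set that satisfies Lemma~\ref{lem:code} for the resulting functions on $2^{B_j}$.

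The map $u\mapsto(B_j,t_j,T_j)$ is $A$-computable, because the earlier stages contribute only finitely much information. By (P2), $(B_j,T_j)\in\mathcal P_u$ for all large $u$. We choose $u_j>\max(j,u_{j-1})$ large enough for all of the above, and of the form
\begin{equation}\label{eq:coding}
u_j=\langle j-1,A(j-1),r\rangle\quad\text{for some }r,
\end{equation}
where $\langle\cdot,\cdot,\cdot\rangle$ is a computable bijection from $\omega^3$ to $\omega$. This ends stage $j$.

\medskip
Let $\mu$ be the product measure under which $Y\uh B_j$ has distribution $\nu_{T_j}$ for each $j$, and all other bits are fair. Then $\mu$ and $\mu_j$ give $Y\uh t_j$ the same distribution. Under $\mu_{j-1}$, the bits in $B_j$ are uniform and independent of the others. Since $m_j\geq2^j$, Lemma~\ref{lem:code}(iii) gives, for $i\leq k\leq j$,
\begin{align}
\mu(\mathcal F^i_j)&\geq\mu_{j-1}(\mathcal F^i_j)-2^{-j},\label{eq:early}\\
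\int f^{i,k}_j\,d\mu&\leq\int f^{i,k}_j\,d\mu_{j-1}+2k\cdot2^{-j}.\label{eq:capital}
\end{align}

Call a subcube \emph{$k$-blind} if it has at least $2m_j$ free positions in $B_j$ for every $j\geq k$. Multiplying the estimates of Lemma~\ref{lem:code}(ii) over the blocks $B_j$ with $j\geq k$, we get
\begin{equation}\label{eq:blind}
(1-2^{1-k})\,\mu_{k-1}(Q)\leq\mu(Q)\leq3\,\mu_{k-1}(Q)
\qquad\text{for every $k$-blind subcube }Q.
\end{equation}

\subsection{Verification}

In the next three lemmas we fix a strategy $S_i$ and drop the superscript $i$. For $k\geq i$, let
\[
\mathcal V_k=\{Y:|B_j\setminus R(i,Y)|\geq2m_j\text{ for all }j\geq k\}.
\]
Thus $Y\in\mathcal V_k$ if and only if all views of $S_i$ against $Y$ are $k$-blind.

\begin{Lemma}\label{lem:dichotomy}
For $\mu$-almost every $Y$, either $Y\in\mathcal V_k$ for some $k\geq i$, or $Y\in\mathcal F_j$ for all large $j$.
\end{Lemma}

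\begin{proof}
Let $\mathcal G=\{Y:(i,Y)\in G\}$, and let $j\geq k\geq i$. The $i$th section of a set of $\Pb$-measure at most $4^{-j}/\kappa_{j-1}$ has $\lambda$-measure at most $2^{-j}/\kappa_{j-1}$. As $\kappa_{k-1}\leq\kappa_{j-1}$, it has $\mu_{k-1}$-measure at most $2^{-j}$. So Lemma~\ref{lem:blocks} gives
\[
\mu_{k-1}(\mathcal G\setminus\mathcal F_k)\leq2^{-k},
\qquad
\mu_{k-1}\bigl(\cs\setminus(\mathcal G\cup\mathcal V_k)\bigr)\leq\sum_{j\geq k}2^{-j}=2^{1-k}.
\]
Hence $\mu_{k-1}(\mathcal F_k)+\mu_{k-1}(\mathcal V_k)\geq1-3\cdot2^{-k}$.

The union of the $k$-blind views after $s$ steps is a disjoint union, and it decreases to $\mathcal V_k$ as $s\to\infty$. By \eqref{eq:blind} it follows that $\mu(\mathcal V_k)\geq\mu_{k-1}(\mathcal V_k)-2^{1-k}$. The sets $\mathcal F_k$ and $\mathcal V_k$ are disjoint, so together with \eqref{eq:early} we obtain
\[
\mu(\mathcal F_k\cup\mathcal V_k)\geq1-6\cdot2^{-k}.
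\]
By the Borel--Cantelli lemma, $\mu$-almost every $Y$ lies in $\mathcal F_k\cup\mathcal V_k$ for all large $k$. This implies the lemma.
\end{proof}

\begin{Lemma}\label{lem:blind}
For each $k\geq i$, the set of $Y\in\mathcal V_k$ on which $S_i$ succeeds is $\mu$-null.
\end{Lemma}

\begin{proof}
Fix $a>1$, and consider the views at which the capital of $S_i$ is at least $a$ for the first time. They are pairwise disjoint, and by Lemma~\ref{lem:basic}(i) their total $\lambda$-measure is at most $1/a$. Those that meet $\mathcal V_k$ are $k$-blind, so by \eqref{eq:blind} their total $\mu$-measure is at most $3\kappa_{k-1}/a$. They cover the set in question. Now let $a\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:early}
For each $k\geq i$, the set $\mathcal Z_k$ of $Y\in\bigcap_{j\geq k}\mathcal F_j$ on which $S_i$ succeeds is $\mu$-null.
\end{Lemma}

\begin{proof}
For $j\geq k$, let $e_j=\int f^k_j\,d\mu=\int f^k_j\,d\mu_j$, and put $e_{k-1}=1$. We claim that
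\begin{equation}\label{eq:fair}
\int f^k_j\,d\mu_{j-1}\leq e_{j-1}\qquad(j\geq k).
\end{equation}
Under $\mu_{j-1}$, every bit outside $B_1\cup\dots\cup B_{j-1}$ is fair and independent of all other bits. For $j=k$ this makes $M^k_s$ a martingale under $\mu_{k-1}$, and \eqref{eq:fair} follows.

For $j>k$, the event $\mathcal E=\mathcal F_k\cap\dots\cap\mathcal F_{j-1}$ is determined by the view after $t_{j-1}$ steps. On $\mathcal E$, the blocks $B_k,\dots,B_{j-1}$ have been read completely by then. The bets on earlier blocks are cancelled. So on $\mathcal E$ every later bet that affects $M^k_s$ is fair under $\mu_{j-1}$, and
\[
\int f^k_j\,d\mu_{j-1}\leq\int_{\mathcal E}M^k_{t_j}\,d\mu_{j-1}
=\int_{\mathcal E}M^k_{t_{j-1}}\,d\mu_{j-1}=e_{j-1}.
\]
This proves \eqref{eq:fair}. Together with \eqref{eq:capital}, it gives $e_j\leq1+4k\cdot2^{-k}$ for all $j\geq k$.

If $Y\in\mathcal Z_k$, then $M^k_s(Y)$ eventually reaches $k$, by Lemma~\ref{lem:basic}(ii). So $f^k_j(Y)\geq k$ for all large $j$, and Fatou's lemma gives
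\[
\mu(\mathcal Z_k)\leq1/k+4\cdot2^{-k}.
\]
This bound tends to $0$, while the sets $\mathcal Z_k$ increase with $k$. Hence all of them are null.
\end{proof}

It remains to recover the bits of $A$. Call $u$ a \emph{hit} for $Y$ if $Y\in\llb T\rrb$ for some $(B,T)\in\mathcal P_u$.

\begin{Lemma}\label{lem:hits}
For $\mu$-almost every $Y$, each $u_j$ is a hit, and there are only finitely many other hits.
\end{Lemma}

\begin{proof}
The first statement holds because $(B_j,T_j)\in\mathcal P_{u_j}$ and $\mu(\llb T_j\rrb)=1$.

Let $u_j<u<u_{j+1}$, where $j\geq0$, and let $(B,T)\in\mathcal P_u$. For $l>j$ we have $|B|\leq m(u)^2\leq m_l$ and $|B_l|\geq4m_l$. Hence $\llb T\rrb$ is a disjoint union of $(j+1)$-blind subcubes, and \eqref{eq:blind} gives
\[
\mu(\llb T\rrb)\leq3\kappa_j2^{1-m(u)}.
\]
For $l\leq j$ we have $m_l\leq\sqrt{m(u)}$. Since $j\leq u$, Lemma~\ref{lem:code}(i) gives $\kappa_j\leq2^{u(\sqrt{m(u)}+1)}$. By (P1), the $\mu$-probability that $u$ is a hit is therefore at most
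\[
3\cdot2^{\,2u+2+u(\sqrt{m(u)}+1)-m(u)}.
\]
These bounds have a finite sum over $u$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Lemmas~\ref{lem:dichotomy}, \ref{lem:blind} and~\ref{lem:early}, each $S_i$ succeeds only on a $\mu$-null set. So we can choose $Y\in\klr^A\cap\bigcap_j\llb T_j\rrb$ that also satisfies Lemma~\ref{lem:hits}. This gives (i).

For (ii), let $u^*$ bound the hits that are not among the $u_j$. Given $n\geq u^*$, search for a hit $u>n$ of the form $\langle n,b,r\rangle$. By \eqref{eq:coding}, $u_{n+1}$ is such a hit and it is the only one. So the search halts with $b=A(n)$. By (P1), it uses only $Y$ and bits of $A$ at positions greater than $n$.

Thus $A$ is autoreducible relative to $Y$, and the standard way of betting on an autoreducible sequence applies (see \cite{BMRSS00}). Choose an unread position $n\geq u^*$. Carry out the search, reading any new bits of $A$ that it needs with stake $0$. Stake all the capital on $A(n)=b$, and repeat. This $Y$-computable strategy doubles its capital infinitely often, so $A\notin\klr^Y$. By Theorem~\ref{thm:split}(i), $A\oplus Y\notin\klr$.

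For (iii), consider the pairs $(B,T)\in\bigcup_u\mathcal P_u$ in which $B$ consists of even numbers. Each of them defines a clopen condition on the even half of a sequence. These conditions can be enumerated from $A$, and their measures have sum at most $\sum_u2^{2u+2-m(u)}<\infty$. So they form a Solovay test relative to $A$. The sequence $Y_0$ fails this test, since it satisfies the condition given by $(B_j,T_j)$ for every $j$.
\end{proof}

\section{Comparing KL-randomness with Martin-L\"of randomness}

\subsection{Probabilistic strategies}

The two main theorems together answer ($\mathcal Q'$). Since $\aeklr\subseteq\klr$, the answer contains the separation theorem of \cite{LM26}.

\begin{Corollary}\label{cor:ae}
There is a sequence $X\notin\mlr$ on which no probabilistic strategy succeeds with positive probability. Moreover, $X$ is KL-random relative to every $Z\in\mlr^X$.
\end{Corollary}

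\begin{proof}
Apply Theorem~\ref{thm:negative} with $A$ computable, and let $X=Y_0$. Then $X\notin\mlr$ and $X\oplus Y_1\in\klr$. Both statements now follow from Theorems~\ref{thm:positive} and~\ref{thm:split}(i).
\end{proof}

\subsection{The complexity of initial segments}

An \emph{order} is a non-decreasing unbounded function from $\omega$ to $\omega$. Muchnik showed that no KL-random sequence satisfies $K(X\uh n)\leq n-g(n)$ for \emph{almost all} $n$ when $g$ is a computable order \cite{MSU98}. Merkle et al.\ \cite{MMNRS06} showed that every KL-random sequence satisfies $K(X\uh n)\geq n-o(n)$. We now determine exactly which amounts of compression can occur infinitely often. The distance between the two randomness notions is also the subject of \cite{Pet26}, and we claim no priority for the implication (1)$\Rightarrow$(2) below.

\begin{Theorem}\label{thm:complexity}
For a non-decreasing function $h:\omega\to\omega$ the following are equivalent.
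\begin{enumerate}
\item Some $X\in\klr$ satisfies $K(X\uh n)\leq n-h(n)$ for infinitely many $n$.
\item For every computable order $g$, there are infinitely many $n$ with $h(n)<g(n)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(2): Otherwise there are $X\in\klr$ and a computable order $g$ with $K(X\uh n)\leq n-g(n)$ for infinitely many $n$. Choose a computable sequence $n_0<n_1<\cdots$ with $g(n_{k+1})\geq n_k+k+1$. By Kraft's inequality, the set
\[
\{Z:K(Z\uh n)\leq n-g(n)\text{ for some }n\in[n_{k+1},n_{k+2})\}
\]
has measure at most $2^{-g(n_{k+1})}$. Let $\mathcal U_k$ be its closure under changes of the bits at positions $\leq n_k$. The sets $\mathcal U_k$ are uniformly effectively open, $\lambda(\mathcal U_k)\leq2^{-k}$, and membership in $\mathcal U_k$ depends only on the positions in the open interval $J_k=(n_k,n_{k+2})$.

Fix a parity such that $X\in\mathcal U_k$ for infinitely many $k$ of that parity, and consider only $k$ of that parity. The intervals $J_k$ are then disjoint, and their union $J$ is computable, infinite and co-infinite. By Corollary~\ref{cor:delete}, $X\uh J\in\aeklr$.

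An oracle $Z$ splits $J$ into the two sets $J^b=\bigcup\{J_k:Z(k)=b\}$, for $b=0,1$. For almost every $Z$, each of them contains infinitely many $J_k$ with $X\in\mathcal U_k$. Then neither $X\uh J^0$ nor $X\uh J^1$ is in $\mlr^Z$. By Theorem~\ref{thm:split}(ii) and Lemma~\ref{lem:basic}(iii), $X\uh J\notin\klr^Z$ for almost every $Z$. This is a contradiction.

(2)$\Rightarrow$(1): Run the construction of Section~\ref{subsec:construction} with $A$ computable. At stage $j$, every sufficiently large $u$ of the form \eqref{eq:coding} is a permitted value of $u_j$. Let $I$ be an infinite computable set of permitted values. For $u\in I$, let $t(u)>u$ be the corresponding value of $t_j$. Then
\[
g(n)=\max(\{0\}\cup\{u\in I:t(u)\leq n\})
\]
is a computable order. Choose $n$ with $h(n)<g(n)$, and let $u_j=g(n)$. Then $u_j\in I$ and $h(t_j)\leq h(n)<u_j$.

Let $Y\in\klr\cap\bigcap_j\llb T_j\rrb$, and let $b_j=1+\max B_j\leq t_j$. We can describe $Y\uh b_j$ by giving $u_j$, an input of length at most $2u_j$ that produces $(B_j,T_j)$, and the index of $Y\uh b_j$ among the at most $2^{b_j+1-m_j}$ strings of length $b_j$ allowed by $T_j$. Hence
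\[
K(Y\uh b_j)\leq b_j-m_j+O(u_j),
\]
with a constant independent of $j$. For all large $j$, this is at most $b_j-u_j\leq b_j-h(b_j)$.
\end{proof}

\subsection{The remaining case}

The following table records whether the hypotheses on $X$ and $Y$ imply that $X\oplus Y$ is KL-random. The upper left entry follows from van Lambalgen's theorem, the entry below it from Theorem~\ref{thm:positive}, and the right-hand column from Theorem~\ref{thm:negative}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & $Y\in\mlr^X$ & $Y\in\klr^X$\\
\hline
$X\in\mlr$ & yes & no\\
$X\in\aeklr$ & yes & no\\
$X\in\klr$ & open & no
\end{tabular}
\end{center}

\medskip
We have not settled the lower left entry. By Theorem~\ref{thm:positive}, it is equivalent to the following question.

\begin{Question}
Is $\aeklr=\klr$? Equivalently, is every KL-random sequence one half of a KL-random sequence?
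\end{Question}

By Corollary~\ref{cor:delete}, a counterexample would have to become almost everywhere KL-random after the deletion of any infinite, co-infinite computable set of positions.

\end{document}
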